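\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mon}{\mathbf{m}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\li}{\mathrm{li}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Torsion in ramified unitary local models]{On the torsion in the spin local models for ramified unitary groups}
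\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pappas and Rapoport, and later Smithling, proposed moduli problems intended to represent the flat local models for ramified, quasi-split $GU_n$. Smithling's is known to do so in signature $(n-1,1)$. We measure its failure to be flat for every signature $(r,s)$, $r\ge s$, and every parahoric level $I$. The torsion in its structure sheaf is killed by $\pi^\gamma$, where $\gamma$ is the least of $\lfloor s/2\rfloor$, $\lfloor (r-s-1)/2\rfloor_+$ and $\lfloor(\max I)/3\rfloor$. This exponent is exact at maximal parahoric level in every odd residue characteristic $p$, and at every level if $p\ge\gamma$. We prove a similar result for the Pappas--Rapoport model, which in particular is flat at every level when $r-s\le2$.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of an integral model of a Shimura variety with parahoric level are those of its local model, a projective scheme built from linear algebra. In the PEL case Rapoport and Zink \cite{RZ} defined local models by a moduli problem, and Pappas \cite{P} found that for ramified unitary groups these need not be flat. Passing to the closure of the generic fiber restores flatness and gives the schemes of Pappas and Zhu \cite{PZ}, but the moduli interpretation is lost. Two refined moduli problems have been conjectured to recover it at all levels. Our aim is to compute how far they are from doing so.

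Let $F/F_0$ be a ramified quadratic extension of discretely valued fields, with residue field $k$ of characteristic $p\ne2$, and let $\pi\in F$ be a uniformizer with $\pi^2\in F_0$. Fix $n\ge2$ and a signature $(r,s)$ with $r+s=n$ and $r\ge s$. Put $m=\lfloor n/2\rfloor$. Parahoric levels correspond to the nonempty sets $I\subset\{0,\dots,m\}$ which, for even $n$, contain $m$ whenever they contain $m-1$. These data give closed immersions
\[
M_I^\loc\subset M_I\subset M_I^\spin\subset M_I^\wedge\subset M_I^\naive
\]
of schemes with the same generic fiber. Here $M_I^\naive$ is the Rapoport--Zink model and $M_I^\loc$ is the flat closure. The schemes $M_I^\wedge$, $M_I^\spin$ and $M_I$ arise by imposing in turn Pappas's wedge condition \cite{P}, the spin condition of Pappas and Rapoport \cite{PR2}, and Smithling's strengthened spin condition \cite{S3}.

Pappas and Rapoport conjectured that $M_I^\spin=M_I^\loc$. Smithling proved this for the underlying topological spaces \cite{S1,S2}, but found a counterexample for the schemes when $n\ge5$ is odd, $I=\{m\}$ and $s=1$ \cite{S3}; see also \cite[Rem.~9.14]{RSZ}. He conjectured instead that $M_I=M_I^\loc$, and the main theorem of \cite{S3} proves this for $n$ odd, $I=\{m\}$ and $s=1$. Luo \cite{L1} extended that theorem to all $n$ and $I$, still with $s=1$. For $s\ge2$, Trentin \cite{T} treated a case of signature $(4,2)$, and Luo \cite{L2} recently proved that $M_{\{0\}}^\wedge$ is flat if $r>s$ and $p\ge2s-1$.

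For a scheme $X$ of finite type over $\OO_F$, let $\tau(X)$ be the least $j\ge0$ such that $\pi^j$ kills all the $\pi$-power torsion in $\OO_X$. Thus $X$ is flat if and only if $\tau(X)=0$. For the schemes above, the torsion is the ideal of $M_I^\loc$. Put
\[
\gamma:=\min\Bigl\{\Bigl\lfloor\frac s2\Bigr\rfloor,\ \Bigl\lfloor\frac{r-s-1}2\Bigr\rfloor_+,\ \Bigl\lfloor\frac{\max I}3\Bigr\rfloor\Bigr\}.
\]
Call a nonnegative integer \emph{round} if $p=0$, or if it has the form $ap^v$ with $0\le a\le p$ and $v\ge0$. Our main result is the following.

\begin{thm}\label{main}
For every signature and every level, $\tau(M_I)\le\gamma$. Equality holds if $I$ has one element, and also if $\gamma$ is round, in particular if $p\ge\gamma$. In all cases $\tau(M_I)>\gamma/2$ if $\gamma>0$.
\end{thm}

The case $s=1$ recovers the theorems of Smithling and Luo on $M_I$. Smithling's conjecture fails whenever $\gamma>0$, and no fixed power of $\pi$ kills the discrepancy. At the level $I=\{m\}$ of \cite{S3} the theorem gives the exact exponent for all signatures and all $p\ne2$.

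The same method applies to the Pappas--Rapoport model. Put
\[
\gamma^\spin:=\min\Bigl\{\Bigl\lceil\frac s2\Bigr\rceil,\ \Bigl\lfloor\frac{r-s-1}2\Bigr\rfloor_+,\ \max I\Bigr\}.
\]

\begin{thm}\label{spin}
For every signature and every level, $\tau(M_I^\spin)\le\gamma^\spin$. In particular $M_I^\spin$ is flat for all $I$ if $r-s\le2$. Suppose that $n$ is odd, or $s$ is even, or $m\notin I$. Then $M_I^\spin$ is flat only if $\gamma^\spin=0$, and $\tau(M_I^\spin)=\gamma^\spin$ if $p=0$ or $p>2\gamma^\spin$.
\end{thm}

The proofs use the action of a Clifford algebra on the Pl\"ucker vector of a point of the local model. We set up this action in \S\ref{s:mod}. In \S\ref{s:eq} we obtain explicit generators for the torsion from two propositions, which are proved in \S\ref{s:lin} and \S\ref{s:dim}. The passage through affine flag varieties and the reduction to a single lattice follow G\"ortz \cite{Go}, Pappas--Rapoport \cite{PR2} and Luo \cite{L1}. In \S\ref{s:up} we derive all three terms of $\gamma$ from one residue calculation. In \S\ref{s:low} we construct points which give the lower bounds. Some complements, including the cases left open, are in \S\ref{s:rem}.

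\subsection*{Notation}
We write $\OO=\OO_F$, $j^\vee=n+1-j$ and $x_+=\max(x,0)$. When $r=s$ the models are defined over $\OO_{F_0}$, and we base change them to $\OO$. An extension of discrete valuation rings with the same uniformizer does not change $\tau$. So we assume that $F$ is complete and $k$ is algebraically closed.

\section{The moduli problem}\label{s:mod}

\subsection{Linear-algebraic setup}
Give $F^n$ the Hermitian form $\phi(ae_i,be_j)=\bar ab\,\delta_{ij^\vee}$, and put
\[
(x,y)=\tfrac12\operatorname{tr}_{F/F_0}\phi(x,y),\qquad
\langle x,y\rangle=\tfrac12\operatorname{tr}_{F/F_0}\bigl(\pi^{-1}\phi(x,y)\bigr).
\]
Extend these forms $F$-bilinearly to $V=F^n\otimes_{F_0}F$. Write $t=\pi\otimes1$, and write $\pi$ for the scalar $1\otimes\pi$. Then $t^2=\pi^2$, the operator $t$ is skew for both forms, and $(x,y)=\langle x,ty\rangle$. The eigenspaces $V_\pm=\ker(t\mp\pi)$ are isotropic for both forms.

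For $0\le i<n$ let $\Lambda_i\subset V$ be the $\OO[t]$-span of $t^{-1}e_1,\dots,t^{-1}e_i,e_{i+1},\dots,e_n$. Extend this to all $i$ by $\Lambda_{i-n}=t\Lambda_i$. The lattices $\Lambda_i$ and $\Lambda_{-i}$ are dual under $\langle\,,\rangle$.

\subsection{The local models}
An $R$-point of $M_I^\naive$ is a family of $t$-stable direct summands $\F_i\subset\Lambda_i\otimes R$ of rank $n$, for $i\in\pm I+n\ZZ$. They must be compatible with the inclusions of lattices and satisfy $\F_{i-n}=t\F_i$, $\F_{-i}=\F_i^\perp$, and the Kottwitz condition
\[
\det(1+\xi t\mid\F_i)=(1+\pi\xi)^s(1-\pi\xi)^r.
\]
The \emph{wedge condition}, imposed only if $r\ne s$, is that $\bigwedge^{s+1}(t+\pi)$ and $\bigwedge^{r+1}(t-\pi)$ vanish on each $\F_i$.

The space $\bigwedge^nV$ is the sum of the two eigenspaces of the star operator of $(\,,)$. Let $W^\spin$ be the one containing $\bigwedge^n\F$ for the points $\F$ of the generic fiber. Let $W^{r,s}=\bigwedge^rV_-\otimes\bigwedge^sV_+$. The \emph{spin condition} is that
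\[
\textstyle\bigwedge^n\F_i\subset(W^\spin\cap\bigwedge^n\Lambda_i)\otimes R\quad\text{for all }i.
\]
The \emph{strengthened spin condition} is the same with $W^\spin\cap W^{r,s}$ in place of $W^\spin$.

\begin{rk}\label{rk}
It suffices to check the last two conditions for $i\in I$. Indeed, periodicity and duality act on Pl\"ucker vectors through $\bigwedge^nt$ and the star operator, and these preserve both subspaces. Also, the strengthened spin condition implies the wedge condition (compare \cite{S3,L1}). This is because $W^{r,s}$ is killed by contraction with any $s+1$ linear forms vanishing on $V_-$, and with any $r+1$ vanishing on $V_+$.
\end{rk}

We use these definitions for every singleton $\{\kappa\}$ with $0\le\kappa\le m$, and write $M_\kappa$, $M_\kappa^\loc$, etc. For a point of $M_\kappa^\naive$ we put $\F=\F_\kappa$, and $\omega$ denotes a local generator of $\bigwedge^n\F$.

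\subsection{Blocks and operators}
Fix $\kappa$, and put $\Lambda=\Lambda_\kappa$ and $q=n-2\kappa$. The $\OO[t]$-module $\Lambda$ is an orthogonal sum of \emph{blocks} of two kinds. There are $q$ \emph{lines}, each generated by a vector $u$ with $\phi(u,u)=1$. There are $\kappa$ \emph{planes}, generated by $a=t^{-1}e_j$ and $a'=e_{j^\vee}$ for $j\le\kappa$. On a plane, the only nonzero products among $a,a',ta,ta'$ are $(ta,a')=-(a,ta')=1$. List all these generators as $x_1,\dots,x_n$. The vectors
\[
h_j:=(t-\pi)x_j
\]
form a basis of $\Lambda\cap V_-$.

Let $N=\bigwedge^\bullet\Lambda$ and $N_F=N\otimes F$. For $v\in V$ let $\psi(v)$ be exterior multiplication by $v$, and let $\iota(v)$ be contraction with $(v,\cdot)$. Then $c=\psi+\iota$ and $c'=\psi-\iota$ are anticommuting Clifford actions, with $c(v)^2=-c'(v)^2=(v,v)$. For $H\subset\{1,\dots,n\}$ put $c(h_H)=\prod_{j\in H}c(h_j)$.

Let $t$ act on $N$ as a derivation. Let $\partial$ be contraction with the $2$-form $\pi^2\langle\,,\rangle$. Let $\theta$ be multiplication by the bivector dual to $\langle\,,\rangle$, which is
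\[
\sum_{\text{lines}}u\wedge tu+\sum_{\text{planes}}(ta\wedge ta'-\pi^2a\wedge a').
\]
These operators are sums of operators $t_B$, $\partial_B$, $\theta_B$ over the blocks $B$. We define $\exp(\xi\theta)$ and $\exp(\xi\partial)$ using the divided powers on the even part of an exterior algebra.

\subsection{Two gradings}
Let $h_j^*\in V_+$ be the basis with $2(h_j^*,h_l)=\delta_{jl}$. The operators
\[
\bn_j=c(h_j^*)c(h_j),\qquad \bn_j'=-c'(h_j^*)c'(h_j)
\]
are commuting idempotents on $N_F$. We regard them as gradings with values in $\{0,1\}\subset\ZZ$. Summing over the indices in a block gives gradings $\bn_B$ and $\bn_B'$, and summing over all indices gives $\bn$ and $\bn'$. The last two do not depend on the basis of $V_-$. Any $F$-valued function of the gradings is an operator on $N_F$. For a condition $(*)$ on the gradings, $N(*)$ denotes the intersection of $N$ with the sum of the graded pieces where $(*)$ holds. It is a direct summand of $N$.

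The spaces $Fh_j\oplus Fh_j^*$ are mutually orthogonal, and each is isomorphic to the span of a line. So we may compute on a line, where
\begin{equation}\label{line}
\bn h=0,\quad \bn h^*=h^*,\quad \bn(1)=\frac{\pi-u\wedge tu}{2\pi},\quad \bn(u\wedge tu)=\frac{u\wedge tu-\pi}2.
\end{equation}
On a line we also have $\bn'=\bn$ in odd degree and $\bn'=1-\bn$ in even degree. Hence $W^{r,s}$ is the part of $\bigwedge^nV$ where $\bn+\bn'=2s$. Checking on the four vectors in \eqref{line} also gives
\begin{equation}\label{G}
G(\xi):=(1+\pi\xi)^{\bn}(1-\pi\xi)^{n-\bn}
=\exp(-\xi\theta)\circ{\textstyle\bigwedge}(1+\xi t)\circ\exp(-\xi\partial).
\end{equation}

For a point of the generic fiber, a basis of $V_-$ adapted to $\F\cap V_-$ shows that $\omega$ has degree $\bn=s$. The operator $(-1)^\bn$ is Clifford multiplication by a volume element. It exchanges $\bigwedge^jV$ and $\bigwedge^{2n-j}V$, and it is the star operator on $\bigwedge^nV$. Therefore the spin and strengthened spin conditions say, respectively,
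\begin{equation}\label{conds}
\omega\in N(\bn\equiv s)\otimes R,\qquad \omega\in N(\bn\equiv s,\ \bn+\bn'=2s)\otimes R.
\end{equation}
All congruences are modulo $2$.

\begin{lem}\label{naive}
For a point of $M_\kappa^\naive$, the vector $\omega$ is killed by $c'(\F)$ and fixed by $\exp(\xi\theta)$ and $\exp(\xi\partial)$. Moreover
\[
G(\xi)\omega={\textstyle\bigwedge}(1+\xi t)\omega=(1+\pi\xi)^s(1-\pi\xi)^r\omega.
\]
\end{lem}

\begin{proof}
The map $t\colon\Lambda\to\Lambda_{-\kappa}$ carries $\F$ into $\F^\perp$. So $\F$ is isotropic for $(\,,)$, and also for $\pi^2\langle x,y\rangle=(x,ty)$. Since $\F^\perp$ is isotropic for $\langle\,,\rangle$, the bivector defining $\theta$ lies in $\F\wedge(\Lambda\otimes R)$. This proves the first assertion. The second follows from the Kottwitz condition and \eqref{G}.
\end{proof}

\subsection{Monomials}
Write $[*]$ for the indicator function of a condition. Define
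\[
w_B=\pi[\bn_B=1]\ \text{ for a line},\qquad
o_B=[\bn_B=1],\ \ w_B=\pi[\bn_B=2]\ \text{ for a plane}.
\]
We give these the \emph{weights} $1$, $1$ and $2$. They preserve $N$. Indeed, \eqref{G} gives
\[
2\pi\bn_B=\pi\operatorname{rank}_{\OO[t]}B+t_B-\theta_B-\partial_B,
\]
and on a plane $(-1)^{\bn_B}$ is integral because $(\,,)$ is unimodular there. Let $\A$ be the commutative $\OO$-algebra generated by all the $w_B$ and $o_B$. The factor of $G(\xi)$ attached to each block has coefficients in $\A$.

A \emph{monomial} is a product of these generators over distinct blocks, and its weight is the sum of their weights. It is \emph{minimal} if it has weight $s+1$, or if it has weight $s+2$ and all its factors have weight $2$.

\begin{lem}\label{monomials}
If $\#H=s+1$, then $c(h_H)$ is a sum of operators $Z\mon$ with $Z\in\End(N)$ and $\mon$ a minimal monomial. The lines occurring in each $\mon$ are those indexed by $H$, with at most one omitted.
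\end{lem}

\begin{proof}
On a line, $c(h)=-2c(u)w_B$. The Clifford algebra $C_B$ of a plane is $\End(S)$, where $S$ is free of rank $4$. The grading $\bn_B$ splits $S\otimes F$ into pieces of dimensions $1,2,1$, and each $c(h_j)$ lowers the degree by one. The element $w_B\in C_B$ has rank one and is nonzero modulo $\pi$. So every element of $C_B$ killing the pieces of degrees $0$ and $1$ lies in $C_Bw_B$. Thus, for the two indices $j,l$ in $B$, we have $c(h_j)\in C_Bo_B+C_Bw_B$ and $c(h_j)c(h_l)\in C_Bw_B$.

It follows that $c(h_H)$ is a sum of left multiples of monomials, each of which has weight $s+1+y$ and at least $y$ factors of weight $2$, for some $y\ge0$. Remove $\lfloor y/2\rfloor$ such factors. If $y$ is odd, also remove a factor of weight $1$ if there is one.
\end{proof}

\section{Generators for the torsion}\label{s:eq}

\begin{thm}\label{eqs}
For every $\kappa$, the scheme $M_\kappa^\loc$ is cut out in $M_\kappa^\naive$ by the spin condition and the equations
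\begin{equation}\label{C}
c(h_H)\,\omega=0\qquad(\#H=s+1).
\end{equation}
Moreover $M_I^\loc$ is the intersection in $M_I^\naive$ of the inverse images of the $M_\kappa^\loc$, $\kappa\in I$.
\end{thm}

In this section we reduce the theorem to Propositions \ref{linear} and \ref{dim}.

\subsection{Affine flag varieties}\label{ss:flag}
Let $L_i\subset k((t))^n$ be the analogs of the $\Lambda_i$, so that $\Lambda_i\otimes k=L_i/t^2L_i$. Taking inverse images turns an $R$-point of the special fiber of $M_I^\naive$ into a lattice chain. \'Etale locally this chain is $(g\,tL_i)_i$ for a unitary matrix $g$ over $R((t))$ \cite[\S3]{PR2}. The Kottwitz condition gives $\det g\in R[[t]]^\times$. After multiplying $g$ on the right by a diagonal unitary matrix over $R[[t]]$, we have $\det g=\pm1$. So the special fiber is a closed subscheme of a disjoint union of at most two partial affine flag varieties for $SU_n$. One suffices if $I=\{\kappa\}$ and $q>0$.

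We use the following known facts.
\begin{enumerate}
\item[(A)] These flag varieties are the inductive limits of their reduced Schubert varieties, and they are those of the corresponding Kac--Moody group \cite[Th.~0.2, \S9]{PR1}.
\item[(B)] Embed a Kac--Moody partial flag variety in the projective space of a Weyl module, and let $X$ be a reduced finite union of Schubert varieties. Then the linear forms surject onto $H^0(X,\OO(1))$, and $X$ is the scheme-theoretic intersection of the flag variety with the span of $X$. Intersections of such unions are reduced \cite{Ma,Li}.
\item[(C)] The special fiber of $M_I^\loc$ is reduced \cite{PR2,Z,PZ}, and $M_I^\spin$ and $M_I^\loc$ have the same underlying space \cite{S1,S2}.
\end{enumerate}

\begin{prop}\label{linear}
Suppose that $q\ge3$, $n\ge5$, and $n\ne0$ in $k$. Let $X=M^\loc_{\kappa,k}$, and let $\langle X\rangle\subset\bigwedge^n\Lambda\otimes k$ be its span. Then $\dim\langle X\rangle=h^0(X,\OO(1))$, and $X=M^\naive_{\kappa,k}\cap\mathbb P\langle X\rangle$ as schemes.
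\end{prop}

\begin{prop}\label{dim}
Let $K\subset N(\bn\equiv s)\otimes k$ be the space of vectors of exterior degree $n$ which satisfy \eqref{C} and are fixed by $\exp(\xi\theta)$, $\exp(\xi\partial)$ and $\bigwedge(1+\xi t)$. Then $\dim K\le h^0(\Gr(s,n),\OO(2))$.
\end{prop}

\subsection{Proof of Theorem \ref{eqs}}
Let $M^\flat\subset M_\kappa^\naive$ be defined by the spin condition and \eqref{C}. It contains $M_\kappa^\loc$, since $\bn=s$ on the generic fiber.

Assume first the hypotheses of Proposition \ref{linear}. The generic fiber is $\Gr(s,n)$, and the Pl\"ucker bundle restricts to $\OO(2)$ on it. By semicontinuity, $\dim\langle X\rangle\ge h^0(\Gr(s,n),\OO(2))$. Lemma \ref{naive} gives $X\subset M^\flat_k\subset\mathbb P(K)$. Hence $K=\langle X\rangle$ by Proposition \ref{dim}, and $M_k^\flat=X$. Since $M_\kappa^\loc$ is flat, Nakayama's lemma gives $M^\flat=M_\kappa^\loc$.

We can always arrange those hypotheses by repeatedly adding a self-dual hyperbolic summand $\Lambda^+\oplus\Lambda^-$ to $\Lambda$ and replacing $(r,s)$ by $(r+1,s+1)$. Here $\Lambda^\pm$ are isotropic of rank one over $\OO[t]$. It remains to descend one such step. Mark the larger models with a tilde. The Pl\"ucker vector of $\Lambda^+$ has $\bn=1$, so $\F\mapsto\F\oplus\Lambda^+$ maps $M^\flat$ into $\widetilde M^\flat=\widetilde M^\loc$.

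Let $Z\subset\Gr(n,\Lambda)$ be the inverse image of $\widetilde M^\loc$ under this map. Let $\mathbb G_m$ act with weights $0,1,-1$ on $\Lambda,\Lambda^+,\Lambda^-$. This action preserves $\widetilde M^\loc$. For a standard chart $\Hom(A,A')$ of $\Gr(n,\Lambda)$, the chart $\Hom(A\oplus\Lambda^+,A'\oplus\Lambda^-)$ has only nonpositive weights. Hence the ring of $Z$ on the first chart is the degree zero summand of the ring of $\widetilde M^\loc$ on the second. So $Z$ is flat with reduced special fiber. It contains $M^\flat$ and has the same generic fiber, so $M^\flat=Z=M^\loc_\kappa$.

Finally, let $M'$ be the intersection in the last assertion, so that $M_I^\loc\subset M'\subset M_I^\spin$. Projections between partial flag varieties are smooth. Thus $M'_k$ is an intersection of reduced unions of Schubert varieties, and it is reduced by (B). By (C) it equals $M^\loc_{I,k}$, whence $M'=M_I^\loc$.\qed

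\section{Proof of Proposition \ref{linear}}\label{s:lin}

We must show that the Pl\"ucker embedding is the embedding given by a Weyl module. This is not automatic when $p>0$.

\subsection{Weyl modules}
Let $\mathfrak g$ be the affine algebra of type $A_{n-1}^{(2)}$, realized as the extended loop algebra of $\mathfrak{su}_n$. Let $U_k$ be its Kostant $\ZZ$-form tensored with $k$, with divided powers $f_i^{(j)}$ and simple coroots $\alpha_i^\vee$. We consider integrable $U_k$-modules with finite-dimensional weight spaces and weights bounded above. Fix a linear \emph{height} function on weights which is positive on the simple roots.

Let $\Delta(\lambda)$ be the Weyl module with highest weight vector $v_\lambda$. The theory of global bases \cite{Ka} gives three facts. Every integrable module of highest weight $\lambda$ is a quotient of $\Delta(\lambda)$. The space $\sum_{j>a}f_i^{(j)}\Delta(\mu)$ is spanned by the global basis vectors $b$ with $\varepsilon_i(b)>a$. In characteristic zero, the simple summands of $\Delta(\lambda)\otimes\Delta(\mu)$ are indexed by the $b$ with $\varepsilon_i(b)\le\lambda(\alpha_i^\vee)$ for all $i$, and have highest weights $\lambda+\operatorname{wt}(b)$.

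We also use a theorem of Brundan and Kleshchev \cite{BK}: the level one Weyl modules of $A_{n-1}^{(2)}$ are simple when $n\ne0$ in $k$.

For a module $P$ put $\overline P=P/\sum_{i,\,j>0}f_i^{(j)}P$. Lift a weight basis of $\overline P$ to $P$ and order it by decreasing height. The lifts generate $P$, and each is a highest weight vector modulo the submodule generated by its predecessors. Hence
\begin{equation}\label{char}
\ch P\le\sum_{\nu\text{ dominant}}\dim\overline P_\nu\cdot\ch\Delta(\nu).
\end{equation}
If equality holds, then it holds for each direct summand of $P$. In that case a weight vector of maximal height in a summand generates a Weyl module.

Write $\ch P=\sum_\nu m_\nu(P)\ch\Delta(\nu)$. Equality in \eqref{char} follows from
\begin{equation}\label{tight}
\dim\overline P_\nu\le m_\nu(P)\quad\text{for all dominant }\nu.
\end{equation}
Property \eqref{tight} passes to extensions, because $P\mapsto\overline P$ is right exact. It holds for $P=\Delta(\lambda)\otimes\Delta(\mu)$. Indeed, $\overline P$ is spanned by $v_\lambda\otimes\Delta(\mu)$, and in $\overline P$ we have $v_\lambda\otimes f_i^{(j)}v=\pm f_i^{(j)}v_\lambda\otimes v=0$ for $j>\lambda(\alpha_i^\vee)$. The facts above now give \eqref{tight}. This is the usual global basis argument for Weyl filtrations on tensor products.

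\subsection{The Fock space}
Give $\ZZ[\frac12][t^{\pm1}]^n$ the symmetric form defined by the constant term of $\phi$. Let $S$ be the Clifford module induced from the trivial character of the isotropic subspace $t\ZZ[\frac12][t]^n$. Let $S'$ be its analog for the negative of the form. The spinor construction \cite{FF} makes $S\otimes\mathbb Q$ and $S'\otimes\mathbb Q$ into integrable $\mathfrak g$-modules of level one. Each simple root $SL_2$ preserves an isotropic lattice, so it acts through spin groups of finite rank over $\ZZ[\frac12]$. Hence the Kostant form preserves $S$ and $S'$.

By \cite{BK}, a vector of maximal height in any quotient of $S_k$ or $S'_k$ generates a Weyl module. So both have ascending filtrations by Weyl modules, and $S_k\otimes S_k'$ satisfies \eqref{tight}.

Let $\Phi$ be the semi-infinite exterior algebra of $k((t))^n$. The two Clifford actions $c$ and $c'$ identify $S_k\otimes S'_k$ with a sum of $2^n$ copies of $\Phi$. This is compatible with $\mathfrak g$, which acts by quadratic Clifford elements. So equality holds in \eqref{char} for $\Phi$.

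The module $\Phi$ is a direct sum of submodules indexed by relative dimension. The lattice $tL_\kappa$ is spanned by the weight vectors $t^je_i$ whose height exceeds a certain bound. Its Pl\"ucker vector therefore has maximal height in its summand, and generates a Weyl module $\Delta(\lambda)\subset\Phi$.

The Pl\"ucker map from the flag variety to $\mathbb P(\Phi)$ agrees with the standard embedding in $\mathbb P(\Delta(\lambda))$. Indeed, they agree at the base point, both are equivariant for the simple root $SL_2$'s, and the flag variety is reduced by (A). On lattices between $t^2L_\kappa$ and $L_\kappa$, the Pl\"ucker vector is the usual one in $\bigwedge^\bullet(L_\kappa/t^2L_\kappa)\subset\Phi$. The proposition now follows from (B) and (C).\qed

\section{Proof of Proposition \ref{dim}}\label{s:dim}

\subsection{A group action}
Write $N\otimes k=N_\pl\otimes N_\li$, separating the planes from the lines, and use the same subscripts for operators. A \emph{hole} in a wedge product of vectors $x_j$ and $tx_j$ is an index $j$ such that $tx_j$ does not occur.

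Let $U\subset\Lambda\otimes k$ be the span of the vectors $a,a'$ of all the planes. The operators $\psi(tx),\iota(tx),\psi(x),\iota(x)$, for $x\in U$, span a tensor product $U\otimes k^4$ of symplectic spaces, whose spin module is $N_\pl$. So $Sp_4$ acts on $N_\pl$, as in Howe duality \cite{H}. Its weights are
\[
\epsilon_1=\kappa-\#\{\text{holes}\},\qquad\epsilon_2=\kappa-\#\{\text{factors in }U\}.
\]
The operators $\theta_\pl$, $t_\pl$, $\partial_\pl$ are root vectors spanning the nilradical of a Siegel parabolic. Let $g$ be the element of its Levi factor $GL_2$ which conjugates $\psi(tx)$ to $c(tx)$ and $\iota(tx)$ to $c'(tx)$. Then
\begin{equation}\label{conj}
g\theta_\pl g^{-1}=\sum c(ta)c(ta')=\theta_\pl-t_\pl+\partial_\pl,\qquad
g(-1)^{\kappa-\epsilon_1}g^{-1}=(-1)^{\bn_\pl}.
\end{equation}
For the second identity, note that both sides anticommute with $c$, commute with $c'$, and fix $\bigwedge^{2\kappa}tU$.

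Let $GL_2\times GL_2$ act on the exterior algebra of each line through the bases $(1,u\wedge tu)$ and $(u,-tu)$. The raising operators are $\theta_\li$ and $-t_\li$, and $\partial_\li=0$. Let $\eta_1,\eta_2$ be the two $SL_2$-weights, so that there are $(q-\eta_1-\eta_2)/2$ holes on the lines. Let $\sigma\in GL_2\times GL_2$ swap the two vectors in each basis.

Every $v\in K$ satisfies the following conditions.
\begin{enumerate}
\item[(K1)] Its weights satisfy $\epsilon_1-\epsilon_2+\eta_1=0$.
\item[(K2)] It is fixed by $\exp\xi(\theta_\pl+\theta_\li)$, $\exp\xi(t_\pl+t_\li)$ and $\exp\xi\partial_\pl$.
\item[(K3)] The weights of $g^{-1}v$ satisfy $\kappa-\epsilon_1+(q-\eta_1-\eta_2)/2\le s$.
\item[(K4)] Its weights satisfy $\eta_1+\eta_2\ge0$, and its component with $\eta_1+\eta_2=0$ is fixed by $(-1)^{s+\bn_\pl}\sigma$.
\end{enumerate}
Condition (K1) expresses that $v$ has degree $n$, and (K2) is in the definition of $K$. By \eqref{C}, any product of $s+1$ operators $\psi(tx_j)$ kills $g^{-1}v$. So $g^{-1}v$ has at most $s$ holes, which is (K3).

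For (K4), put $\chi_B=\pi(-1)^{\bn_B}$ for a line $B$. Modulo $\pi$ this is $\theta_B-t_B$, which fills the hole at $B$. For a set $J$ of lines with $2\#J\ge q$ and complement $J^c$, we have
\[
\prod_{B\in J}\chi_B=(-1)^{s+\bn_\pl}\pi^{2\#J-q}\prod_{B\in J^c}\chi_B\quad\text{on }N(\bn\equiv s).
\]
Reducing modulo $\pi$ for $2\#J>q$ and for $2\#J=q$ gives the two parts of (K4).

By \eqref{conj}, conditions (K1)--(K4) involve only the action of $Sp_4\times GL_2\times GL_2$. So they define a subspace $K(P)$ of any subquotient $P$ of $N\otimes k$, and $P\mapsto K(P)$ is left exact. Each plane contributes to $N\otimes k$ the tensor factor $\bigwedge^\bullet k^4$, which is a sum of induced $Sp_4$-modules because $p\ne2$. Tensor products of modules with good filtrations have good filtrations \cite[II.4.21]{J}. Hence $N\otimes k$ has a filtration by induced modules $\nabla$, and
\begin{equation}\label{sum}
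\dim K\le\sum_\nabla\dim K(\nabla).
\end{equation}

\subsection{Polynomials in two variables}
Let $\nabla$ have highest weight $(\epsilon_1,\epsilon_2;\eta_1,\eta_2)=(\lambda+d,\lambda;\ell,\ell')$. By (K1) we may assume that $d\equiv\ell$. Put
\[
\delta=\Bigl(\frac{\ell-d}2\Bigr)_+,\quad\mu=\min(d,\ell),\quad\lambda'=\lambda-\delta,\quad s'=s-\kappa+\lambda-\frac{q-\ell-\ell'}2-2\delta.
\]
Then
\begin{equation}\label{rs}
\mu+\ell'+2\lambda'-2s'=r-s.
\end{equation}
Let $\rho(v)$ be the coordinate of $g^{-1}v$ at the extremal weight $(\lambda,\lambda+d;\ell,\ell')$. For $v\in K(\nabla)$ define
\[
f_v(x,y)=\rho\bigl(\exp(x\theta_\li-yt_\li)v\bigr)\in k[x,y].
\]

We claim that $f_v$ determines $v$. Consider the parabolic which is the product of the Siegel parabolic and two Borel subgroups. Its unipotent radical has as invariants the top layer of $\nabla$, where $\epsilon_1+\epsilon_2$, $\eta_1$ and $\eta_2$ are maximal. This layer is $\Sym^d$ for the Levi $SL_2$. All four entries of $g^{-1}$ are nonzero, so $\rho$ is nonzero on every weight line of the layer. By (K1), the top component of each coefficient of $\exp(x\theta_\li-yt_\li)v$ lies in a single weight line. So if $f_v=0$, these components vanish. By (K2), every translate of $v$ under the unipotent radical then has zero top component. This forces $v=0$.

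The same weight consideration shows that $x^i$ occurs in $f_v$ only if $i\le\ell$ and $|\ell-2i|\le d$. So $f_v=x^\delta f$, where
\begin{equation}\label{f1}
\deg_xf\le\mu,\qquad\deg_yf\le\ell'.
\end{equation}
By (K2) and \eqref{conj},
\[
f_v(x-\xi,y-\xi)=\rho\bigl(g\exp(\xi\theta_\pl+x\theta_\li-yt_\li)g^{-1}v\bigr).
\]
The coefficient of $\xi^jx^iy^l$ depends only on the component of $g^{-1}v$ of weight $(\lambda-2j,\lambda+d;\ell-2i,\ell'-2l)$. This weight occurs in $\nabla$ only if $j\le\lambda$. Together with (K3), this gives
\begin{equation}\label{f2}
\xi^jx^iy^l\text{ occurs in }f(x-\xi,y-\xi)\ \Longrightarrow\ j\le\lambda'\text{ and }2j+i+l\le s'.
\end{equation}
Finally, $\sigma$ transforms $f_v$ into $(-1)^{(q-\ell-\ell')/2}x^\ell y^{\ell'}f_v(1/x,1/y)$, the sign coming from the determinant twists. The operator $(-1)^{\bn_\pl}$ multiplies $f_v$ by $(-1)^{\kappa-\lambda}$. So if $f_0$ is the homogeneous part of $f$ of degree $(\mu+\ell')/2$, then (K4) gives
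\begin{equation}\label{f3}
\deg f\le(\mu+\ell')/2,\qquad x^\mu y^{\ell'}f_0(1/x,1/y)=(-1)^{s'}f_0(x,y).
\end{equation}

\subsection{The count}
If $\lambda'<0$, then $K(\nabla)=0$. Otherwise let $\Psi(\nabla)$ be the coefficient of $z^{s'}$ in
\begin{equation}\label{Psi}
(1+z+\dots+z^\mu)(1+z+\dots+z^{\ell'})(1+z^2+\dots+z^{2\lambda'}).
\end{equation}

\begin{lem}
We have $\dim K(\nabla)\le\Psi(\nabla)$.
\end{lem}

\begin{proof}
We bound the space of $f$ satisfying \eqref{f1}--\eqref{f3}. These conditions are homogeneous, and they are symmetric in $(x,\mu)$ and $(y,\ell')$. So assume that $\mu\le\ell'$. It suffices to count the pairs $(i,j)$ for which some homogeneous solution of degree $i+j$ vanishes to order exactly $i$ along $x=y$.

For such a pair, $0\le i\le\mu$, $0\le j\le\lambda'$, $i+2j\le s'$ and $2(i+j)\le\mu+\ell'$. If the last inequality is an equality, then expanding \eqref{f3} at $(1,1)$ gives $i\equiv s'$. Fix $i$, choose $i^+\in\{i,i+1\}$ with $i^+\equiv s'$, and put
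\[
A=\lfloor(\mu+\ell'-i-i^+)/2\rfloor,\qquad D=(s'-i^+)/2.
\]
The conditions on $j$ become $0\le j\le\min(A,\lambda',D)$. We may assume that this minimum is nonnegative.

The product of the first two factors in \eqref{Psi} is $\sum_{i=0}^\mu(z^i+\dots+z^{\mu+\ell'-i})$. The $i$th summand contributes to $\Psi(\nabla)$ the number of integer points in $[0,A]\times[0,\lambda']$ with coordinate sum $D$. By \eqref{rs} we have $2(A+\lambda')\ge4D+r-s-1$, so $2D\le A+\lambda'$. This number of points is therefore $\min(A,\lambda',D)+1$.
\end{proof}

It remains to bound $\sum\Psi(\nabla)$. This depends only on characters, so we work over $\mathbb C$. Consider the $SL_2$ embedded diagonally in the Levi factor and the first $GL_2$. Grade the exterior algebra by $n-(\epsilon_1+\epsilon_2+\eta_2)$, which is the number of holes plus the number of factors $x_j$. As a graded $SL_2$-module it is $\bigwedge^\bullet(\mathbb C^n\otimes\mathbb C^2)$. By the dual Cauchy formula, its invariants in degree $2s$ have the dimension of the Schur module $S_{(2^s)}\mathbb C^n$, which is $h^0(\Gr(s,n),\OO(2))$.

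We show that $\nabla$ contributes $\Psi(\nabla)$ to these invariants when $\lambda'\ge0$. The invariants in $\Sym^j\otimes\Sym^\ell\otimes\Sym^\bullet(\mathfrak{sl}_2)$, for $j\equiv\ell$, have generating function
\[
E_j(z)=\frac{z^{|j-\ell|/2}-z^{(j+\ell)/2+1}}{(1-z)(1-z^2)}.
\]
Grade the $Sp_4$-module of highest weight $(\lambda+d,\lambda)$ by depth below its top layer. By Weyl's character formula, the graded multiplicity of $\Sym^\ell$ in it is
\[
(1-z^{d+2\lambda+3})E_d-z^{\lambda+1}(1-z^{d+1})E_{d+2\lambda+2}
=z^{|d-\ell|/2}\,\frac{(1-z^{\mu+1})(1-z^{2\lambda'+2})}{(1-z)(1-z^2)}.
\]
The second $GL_2$ supplies the factor $1+\dots+z^{\ell'}$. By \eqref{rs}, degree $2s$ corresponds to depth $s'+|d-\ell|/2$. So the contribution is $\Psi(\nabla)$. With \eqref{sum}, this proves Proposition \ref{dim}, and hence Theorem \ref{eqs}.\qed

\section{The upper bounds}\label{s:up}

By Theorem \ref{eqs} it suffices to treat a single lattice $\Lambda_\kappa$. The torsion ideal $\J$ of $M_\kappa^\spin$ or $M_\kappa$ is generated by the coordinates of the vectors $c(h_H)\omega$ with $\#H=s+1$.

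\subsection{Two lemmas}
For a minimal monomial $\mon$, let $J$ be its set of blocks and put $\bn_J=\sum_{B\in J}\bn_B$. Let $d$ be the number of factors $o_B$ in $\mon$, and let $o_\mon$ be their product.

\begin{lem}\label{residue}
Let $v\in N\otimes R$ satisfy $G(\xi)v=(1+\pi\xi)^s(1-\pi\xi)^rv$. Suppose that, for some integer $b\ge0$,
\[
o_\mon v\in N(\bn\equiv s,\ \bn-\bn_J\le s-d+b)\otimes R.
\]
Then $\pi^{\lfloor b/2\rfloor}\mon v=0$.
\end{lem}

\begin{proof}
Replace $v$ by $o_\mon v$ and put $n_0=s-d+b$. We may assume that $n_0\ge0$, since otherwise $v=0$. For $x\in\ZZ$ write
\[
(1+\pi\xi)^x(1-\pi\xi)^{n_0-x}=\sum_jQ_j(x)\xi^j,
\]
with $Q_j=0$ for $j<0$. The operators $Q_j(\bn-\bn_J)$ and $Q_j(s-\bn_J)$ lie in $\A$. They agree on $v$ by the hypothesis on $G(\xi)$.

Let $a$ be the number of factors $w_B$ in $\mon$, and let $l$ be the number of lines in $J$. Then $\mon$ is $\pi^a$ times an indicator function, and its weight is $2a+d-l$. Put $j=a+\lfloor b/2\rfloor$, so that $2j-n_0\ge l$. Define
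\[
D(x)=Q_j(x)-(-1)^{n_0-x}\pi^{2j-n_0}Q_{n_0-j}(x).
\]
This is $\pi^j$ times the sum of the residues at $0$ and $\infty$ of $(1+y)^x(1-y)^{n_0-x}y^{-j-1}dy$. Hence $D(x)=0$ for $0\le x\le n_0$. Computing the residue at $y=-1$ gives
\[
D(-1)=\pm2^{n_0+1}\pi^j,\qquad D(-2)=\pm2^{n_0+1}(2j-n_0)\pi^j.
\]

Since $\pi^l(-1)^{\bn_J}\in\A$, the operator
\[
Q_j(\bn-\bn_J)-(-1)^{n_0-s+\bn_J}\pi^{2j-n_0}Q_{n_0-j}(\bn-\bn_J)
\]
lies in $\A$. On $N(\bn\equiv s,\ \bn-\bn_J\le n_0)$ it equals $D(\bn-\bn_J)=0$. It therefore kills $v$, and so $D(s-\bn_J)v=0$.

Multiply this relation by $o_\mon$, and by $1-o_B$ for each plane $B$ such that $w_B$ is a factor of $\mon$. On the image of this idempotent, $s-\bn_J\le n_0$, and $s-\bn_J$ is negative exactly on the support of $\mon$. There it equals $-1$ if $\mon$ has weight $s+1$. It equals $-2$ if $\mon$ has weight $s+2$, and in that case $2j-n_0\in\{1,2\}$. In both cases the resulting operator is a unit times $\pi^{j-a}\mon$.
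\end{proof}

Expand $c(h_H)=\sum_i\Gamma_i$, where $\Gamma_i$ is the sum of the terms with $i$ contractions. Let $a_H$ be the number of indices in $H$ which belong to planes.

\begin{lem}\label{wedge}
If $r\ne s$, then on $M_\kappa^\wedge$ the vector $\Gamma_i\omega$ is killed by $\pi^i$ and by $\pi^{(a_H-i)_+}$.
\end{lem}

\begin{proof}
For $h\in V_-$ one computes
\begin{align*}
\exp(\xi\partial)\psi(h)\exp(-\xi\partial)&=\psi(h)+\xi\pi\iota(h),\\
\exp(\xi\theta)\iota(h)\exp(-\xi\theta)&=\iota(h)+\xi\pi\psi(h).
\end{align*}
The wedge condition on $\F^\perp$ says that $\prod_{j\in H}\psi(h_j)$ kills $\omega$. For $j$ in a line, $\pi^{-1}(h_j,\cdot)$ is an integral linear form vanishing on $V_-$. So the wedge condition on $\F$ shows that the integral operator $\pi^{a_H-s-1}\prod_{j\in H}\iota(h_j)$ kills $\omega$. Conjugate these two operators by $\exp(\xi\partial)$ and $\exp(\xi\theta)$ respectively, and take coefficients in $\xi$. By Lemma \ref{naive}, the resulting integral operators $\pi^i\Gamma_i$ and $\pi^{a_H-i}\Gamma_i$ kill $\omega$.
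\end{proof}

\subsection{The bound for $M_\kappa^\spin$}
The blocks of a minimal monomial have total rank at least $s+1+d$ over $\OO[t]$. So $\bn-\bn_J\le r-1-d$ identically. Apply Lemma \ref{residue} with $v=\omega$ and $b=(r-s-1)_+$. By Lemma \ref{monomials} we get
\[
\tau(M_\kappa)\le\tau(M_\kappa^\spin)\le\lfloor(r-s-1)/2\rfloor_+.
\]
This settles the case $r=s$, so assume from now on that $r>s$. Since $a_H\le\min(s+1,2\kappa)$, Lemma \ref{wedge} gives $\tau(M_\kappa^\spin)\le\min(\lceil s/2\rceil,\kappa)$. This proves the upper bound in Theorem \ref{spin}.

\subsection{The bound for $M_\kappa$}
The condition $\bn+\bn'=2s$ in \eqref{conds} implies $\bn\le2s$. So Lemma \ref{residue} applies with $v=\omega$ and $b=s$, and gives $\tau(M_\kappa)\le\lfloor s/2\rfloor$.

It remains to show that $\pi^{\lfloor\kappa/3\rfloor}\J=0$. If $q=0$, this follows from the two bounds already proved, since $2\kappa=2s+(r-s)$. So let $q>0$. The support of $\pi^{\lfloor\kappa/3\rfloor}\J$ is closed and stable under the parahoric group. By \S\ref{ss:flag}, if it is nonempty it contains the base point $\F=t\Lambda\otimes k$. Let $R$ be the local ring of $M_\kappa$ at that point, with maximal ideal $\fm$.

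Fix $H$ and put $v=c(h_H)\omega$. Let $v_{A,A'}$ be its coordinates in the basis $h_A\wedge x_{A'}$ of $N$, and let $\mathfrak a$ be the ideal they generate. We claim that $\mathfrak a$ is generated by the coordinates with $A=\{1,\dots,n\}$. The vector $v$ is killed by $c'(\F)$, and $\F$ has a basis congruent to the $h_j$ modulo $\fm$. So $c'(h_j)v$ has coordinates in $\fm\mathfrak a$. For $j\notin A$, this expresses $v_{A,A'}$ modulo $\fm\mathfrak a$ in terms of coordinates $v_{A\cup\{j\},A''}$. The claim follows by induction and Nakayama's lemma.

Consider one of these generators $v_{A,A'}$. By degree, it is a coordinate of $\Gamma_i\omega$, where $\#A'=s+1-2i$. By Lemma \ref{wedge} it is killed by $\pi^i$. We show that it is also killed by $\pi^{\lfloor(\kappa-i)_+/2\rfloor}$. This will finish the proof, since the smaller of the two exponents is at most $\kappa/3$.

Let $\Sigma$ be the set of lines indexed by exactly one of $H$ and $A'$. Let $P$ be the projection onto the part of $N$ where the lines of even exterior degree are exactly those in $\Sigma$. It commutes with all the gradings $\bn_B$ and $\bn'_B$, and $v_{A,A'}$ is a coordinate of $c(h_H)P\omega$.

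Let $\mon$ be a monomial given by Lemma \ref{monomials}. Say it has $l$ factors from lines, $d$ factors $o_B$, and $f$ factors of weight $2$. Its lines are those of $H$ with at most one omitted, and $l+d+2f\ge s+1$. Hence
\begin{equation}\label{odd}
\#(\Sigma\smallsetminus J)-\#(\Sigma\cap J)\le\#A'-l+1\le d+2f-2i+1.
\end{equation}
On the image of $o_\mon P$, the blocks in $J$ contribute at least $d+\#(\Sigma\cap J)$ to $\bn+\bn'$. A plane outside $J$ has $2\bn_B\le\bn_B+\bn'_B+2$. A line outside $J$ has $2\bn_B\le\bn_B+\bn_B'+[B\in\Sigma]$. So where $\bn+\bn'=2s$, inequality \eqref{odd} gives
\[
2(\bn-\bn_J)\le2s-d+2(\kappa-d-f)+(d+2f-2i+1)=2(s-d+\kappa-i)+1.
\]
Thus Lemma \ref{residue} applies to $P\omega$ with $b=(\kappa-i)_+$, as required. This proves the upper bound in Theorem \ref{main}.\qed

\section{The lower bounds}\label{s:low}

If $z\in R$ satisfies $z^2=\pi^2$, then the modules $(t+z)(\Lambda_i\otimes R)$ satisfy all the conditions defining $M_I^\naive$, except possibly the Kottwitz condition. The operator $t$ acts on them by $z$. We make this construction on orthogonal summands of the lattice chain, and call $z$ the \emph{parameter} of the summand.

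\subsection{Diagonal points}
For $g\ge0$ let $R_g$ be the quotient of $\OO[z_1,\dots,z_g]$ by the relations
\[
z_j^2=\pi^2,\qquad\prod_j(1+\xi z_j)=\frac{(1-\pi\xi)^{g+1}}{1+\pi\xi},\qquad(\pi,z_1,\dots,z_g)^{g+1}=0.
\]
The middle relation, an identity of power series in $\xi$, is the Kottwitz condition for the impossible signature $(g+1,-1)$. The linear form in the next proof is the one used by Grigoriev \cite{Gr} for the knapsack problem.

\begin{lem}\label{ring}
If $g+1$ is round, then $\pi^g\ne0$ in $R_g$.
\end{lem}

\begin{proof}
By Lucas's theorem, all the $\binom gj$ with $0\le j\le g$ are units in $\OO$. Put $y_j=(z_j+\pi)/2$ and $y_J=\prod_{j\in J}y_j$. The first two relations become $y_j^2=\pi y_j$ and $\sum_{\#J=j}y_J=(-\pi)^j$. Put $c_j(x)=\binom xj/\binom gj$. Define a linear map from $\OO[y_1,\dots,y_g]/(y_j^2-\pi y_j)$ to $\OO/\pi^{g+1}$ by $y_J\mapsto\pi^{\#J}c_{\#J}(-1)$.

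This map kills $(\pi,y_1,\dots,y_g)^{g+1}$. For $j+\#T\le g$ we have
\[
\sum_{\#J=j}c_{\#(J\cup T)}(x)=\binom xjc_{\#T}(x).
\]
Indeed, both sides have degree at most $g$, and averaging over subsets of size $x$ proves the identity for $x=0,\dots,g$. Taking $x=-1$ shows that the map factors through $R_g$. It sends $\pi^g$ to $\pi^g$.
\end{proof}

\begin{lem}\label{slice}
Let $z_1,\dots,z_a\in R$ satisfy $z_j^2=\pi^2$ and $(\pi,z_1,\dots,z_a)^{g+1}=0$. Give them weights $c_j\in\{1,2\}$, and let $r',s'\ge0$ have sum $\sum c_j$. Assume the following.
\begin{enumerate}
\item[(i)] $\prod(1+\xi z_j)^{c_j}=(1+\pi\xi)^{s'}(1-\pi\xi)^{r'}$.
\item[(ii)] Any $g$ or fewer of the weights have sum at most $\min(r',s')$.
\item[(iii)] Either more than $2g$ of the weights equal $1$, or none does and $s'$ is even.
\end{enumerate}
Then a polynomial over $\OO$ vanishes at $(z_j)$ if it vanishes at every $\zeta\in\{\pm\pi\}^a$ with $\sum_{\zeta_j=\pi}c_j=s'$.
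\end{lem}

\begin{proof}
Changing all signs if necessary, assume that $s'\le r'$. Form a lattice with one block of rank $c_j$ for each $j$, and let $q$ be its number of lines. Give the blocks the parameters $z_j$. By (i) this defines a point $\F$ of the naive model of signature $(r',s')$. On its Pl\"ucker vector, $w_B$ acts by $(z_j+\pi)/2$ and $o_B$ acts by $0$, as one checks over the flat ring $R^{\mathrm{u}}=\OO[Z_1,\dots,Z_a]/(Z_j^2-\pi^2)$.

By (ii), a monomial of weight greater than $s'$ has more than $g$ factors. So $\F$ satisfies \eqref{C} by Lemma \ref{monomials}. The spin condition holds over the flat quotient of $R^{\mathrm{u}}$ corresponding to the $\zeta$ with $\sum_{\zeta_j=\pi}c_j\equiv s'$. If $q=0$, this quotient is $R^{\mathrm{u}}$. Otherwise it is defined by relations $Z_J=\pm\pi^{2\#J-q}Z_{J^c}$, for the sets $J$ of lines with $2\#J\ge q$. These hold in $R$ by (iii).

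So $\F$ lies in the flat model, by Theorem \ref{eqs}. Substitute $2w_B-\pi$ for the variables of the given polynomial, and multiply by $\prod(1-o_B)$. The resulting element of $\A$ vanishes on $N(\bn=s')$. It therefore kills the Pl\"ucker vector of $\F$, which is the assertion.
\end{proof}

\subsection{The bound for $M_I$}
Put $\kappa=\max I$.

\begin{prop}\label{lower}
Let $1\le\beta\le\gamma$ and $0\le f\le\beta$, with $\beta+f$ round. If $f=0$ or $I=\{\kappa\}$, then $\tau(M_I)\ge\beta$.
\end{prop}

This completes the proof of Theorem \ref{main}. Indeed, consecutive positive round numbers have ratio at most $2$. For a singleton we may therefore take $\beta=\gamma$. In general we take $f=0$ and the largest round $\beta\le\gamma$.

\begin{proof}
Put $g=\beta+f-1$, $l=\beta+1-f$, and
\[
R=R_g[\varepsilon_1,\dots,\varepsilon_l]/(\varepsilon_1^2,\dots,\varepsilon_l^2).
\]

\emph{Step 1: a point of $M_I^\naive$.}
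The lattice chain splits along the summands $P_j=Fe_j+Fe_{j^\vee}$, $1\le j\le\lceil n/2\rceil$. Give $P_1,\dots,P_g$ the parameters $z_1,\dots,z_g$, and give the next $f$ summands the parameter $\pi$. Group $P_{g+f+1},\dots,P_{3\beta+1}$ into $l$ consecutive pairs, with parameters $(\pi,-\pi)$. If $n$ is odd, use $P_{m+1}$ in place of $P_{3\beta+1}$.

Since $2\beta+1\le r-s$, at least $s-2\beta$ summands $P_j$ remain. On $s-2\beta$ of them take the submodule given by the isotropic line $Fe_{j^\vee}$, whose Pl\"ucker vector has $\bn=\bn'=1$. Give all the others the parameter $-\pi$. This defines a family $(\F_i^0)$. It satisfies the Kottwitz condition because $-2+2f+2l+(s-2\beta)=s$.

For the $\nu$th pair $(P_a,P_b)$, put $u=e_{a^\vee}$ and $v=e_{b^\vee}$, and define
\[
Y_\nu(x)=(u,x)v-(v,x)u,\qquad X_\nu(x)=\tfrac12\bigl(\phi(u,x)v-\phi(v,x)u\bigr).
\]
The operator $Y_\nu\in\mathfrak{so}(V)$ preserves $\Lambda_i$ for $0\le i\le m$. For these $i$ put
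\[
\F_i=\prod_\nu(1+\varepsilon_\nu Y_\nu)\,\F_i^0,
\]
and define the other $\F_i$ by duality and periodicity.

The operator $X_\nu$ lies in the Lie algebra of the unitary group. The difference $Y_\nu-X_\nu$ anticommutes with $t$ and exchanges $P_a$ and $P_b$. So it preserves the generic fiber of $\F^0$ on this pair. Thus, over $F[\varepsilon_\nu]$, we may replace $Y_\nu$ by $X_\nu$. Since $\OO[\varepsilon_\nu]$ is flat over $\OO$, each pair defines a point of its own naive model. Hence $(\F_i)\in M_I^\naive(R)$.

\emph{Step 2: the strengthened spin condition.}
By Remark \ref{rk} it suffices to check this for $i\in I$. Let $\omega^0$ be the Pl\"ucker vector of $\F_i^0$. That of $\F_i$ is $\sum_T\varepsilon_TY_T\omega^0$, where $T\subset\{1,\dots,l\}$, $\varepsilon_T=\prod_{\nu\in T}\varepsilon_\nu$, and $Y_T$ is the product of the corresponding derivations. We show that
\begin{equation}\label{goal}
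Y_T\omega^0\in N(\bn\equiv s,\ \bn+\bn'=2s)\otimes R_g
\end{equation}
if $i\ge g+f$, and also if $f=0$ and $T=\emptyset$.

This suffices. If $I=\{\kappa\}$, then $i\ge3\beta\ge g+f$. If $f=0$ and $i<g$, then the $X_\nu$ preserve $\Lambda_i$, so $\F_i$ is the image of $\F_i^0$ under a unitary automorphism of $\Lambda_i\otimes R$.

Regard the parameters of $P_1,\dots,P_{g+f}$, and that of the first member of each pair, as variables with values $\pm\pi$. Then $Y_T\omega^0$ is a polynomial in these variables with coefficients in $N$. Each of its values has $\bn\equiv s$ and is homogeneous for $\bn+\bn'$. A pair with $\nu\notin T$ contributes $2$ or $0$ to $(\bn+\bn')/2$, according as its variable is $\pi$ or $-\pi$. A pair with $\nu\in T$ contributes $2$ or $1$. Indeed, in the first case $Y_\nu$ acts on $\omega^0$ as $X_\nu$ does. In the second it replaces one vector of $V_-$ by a vector of $V_+$. Give the variable of the pair the weight $2$ if $\nu\notin T$, and the weight $1$ if $\nu\in T$.

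If $f=0$ and $T=\emptyset$, give the other variables the weight $2$. Otherwise $i\ge g+f$, so $P_1,\dots,P_{g+f}$ give planes in $\Lambda_i$. We then split each of their variables into two variables $z,z'$ of weight $1$, by means of
\begin{multline*}
\Omega(z,z')=ta\wedge ta'+\tfrac12(z+z')(a\wedge ta'+ta\wedge a')\\
+\tfrac12(z-z')(ta\wedge ta'\wedge a\wedge a'-1)+zz'\,a\wedge a'.
\end{multline*}
We have $\Omega(z,z)=(t+z)a\wedge(t+z)a'$. For $z,z'\in\{\pm\pi\}$, direct calculation shows that $\Omega(z,z')$ is an eigenvector for $t-\theta-\partial=2\pi(\bn-1)$ and for $t+\theta+\partial=2\pi(\bn'-1)$. The eigenvalues are $2z$ and $2z'$. So it has degrees $\bn=1+z/\pi$ and $\bn'=1+z'/\pi$.

In either case we get a polynomial whose value lies in $N(\bn\equiv s,\ \bn+\bn'=2s)$ whenever the variables equal to $\pi$ have total weight $s'=2\beta-\#T$. Apply Lemma \ref{slice} to the actual parameters in $R_g$, with $r'=2g+2$. Hypothesis (i) holds by the definition of $R_g$. If we did not split, all the weights are $2$ and $2g<s'=2\beta$. If we did, there are $2g+2f+\#T>2g$ weights equal to $1$, and any $g$ weights have sum at most $g+l-\#T=s'$. Since also $2g<r'$, hypotheses (ii) and (iii) hold. The lemma, applied to the coordinates of our polynomial modulo the direct summand in \eqref{goal}, proves \eqref{goal}.

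\emph{Step 3: the torsion.}
We work with $\Lambda_\kappa$, in which $P_1,\dots,P_{3\beta}$ give planes. Let $Z$ be the product of the following operators:
\begin{itemize}
\item $w_B$ for $P_{g+1},\dots,P_{g+f}$;
\item $o_B$ for the $2l-1$ planes $P_{g+f+1},\dots,P_{3\beta}$;
\item $c((t-\pi)x)$ for each of the $s-2\beta$ summands $P_j$ carrying an isotropic line, where $x\in\{e_j,t^{-1}e_j\}$ is the generator of $\Lambda_\kappa$ on the opposite line.
\end{itemize}
Since $2f+(2l-1)+(s-2\beta)=s+1$, the operator $Z$ kills $N(\bn=s)$. So the coordinates of $Z\omega$ are values of torsion sections of the structure sheaf of $M_I$.

As a derivation, $Y_\nu=\frac12\bigl(c(v)c(u)-c'(v)c'(u)\bigr)$. On the $\nu$th pair, the operators $o_B$ therefore send $Y_\nu\omega^0$ to $\frac12c(v)c(u)\omega^0$. This has a unit coordinate, as its component $\frac12v\wedge u\wedge\omega^0$ shows. Likewise $c((t-\pi)x)(e_{j^\vee}\wedge te_{j^\vee})$ has a unit coordinate, and each $w_B$ in $Z$ acts by $\pi$. So the coefficient of $\varepsilon_1\cdots\varepsilon_l$ in $Z\omega$ is $\pi^f$ times a vector with a unit coordinate. By Lemma \ref{ring}, $\pi^{\beta-1+f}=\pi^g\ne0$. Hence $\pi^{\beta-1}Z\omega\ne0$.
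\end{proof}

\subsection{The bound for $M_I^\spin$}
If $n$ and $s$ are even and $m\in I$, then $\gamma^\spin=\gamma$. In this case Theorem \ref{spin} follows from Theorem \ref{main}, since $\tau(M_I)\le\tau(M_I^\spin)$.

So suppose that $n$ is odd or $m\notin I$. Let $1\le\beta\le\gamma^\spin$ with $2\beta$ round. We show that $\tau(M_I^\spin)\ge\beta$. Taking $\beta=1$, and then $\beta=\gamma^\spin$, gives the remaining assertions of Theorem \ref{spin}. The construction generalizes the diagonal counterexample of \cite{S3}.

Put $g=2\beta-1$ and $R=R_g$. Give $P_1,\dots,P_\beta$ the parameter $\pi$, and give the next $g$ summands the parameters $z_j$. If $n$ is odd, give $P_{m+1}$ the parameter $\pi$. If $n$ is even, split $P_m$ into two lines and give them the parameters $\pi$ and $-\pi$. This is possible because $m\notin I$. Take an isotropic line on $s-2\beta+1$ further summands, and the parameter $-\pi$ on the rest. There are enough summands because $2\beta+1\le r-s$.

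The Kottwitz condition holds because $2\beta-2+1+(s-2\beta+1)=s$. The spin condition already holds over the flat ring $\OO[z_1,\dots,z_g]/(z_j^2-\pi^2)$. Up to row and column operations, $t\pm\pi$ acts on each $\F_i$ by a diagonal matrix with $s-2\beta+1$ unit entries. Its other entries lie in $(\pi,z_1,\dots,z_g)$. The $2\beta$th power of this ideal is zero, so the wedge condition holds.

Let $Z$ be the product of the $w_B$ for $P_1,\dots,P_\beta$ and of the operators $c((t-\pi)x)$ for the summands carrying an isotropic line. As before, $Z$ kills $N(\bn=s)$, and $Z\omega$ is $\pi^\beta$ times a vector with a unit coordinate. By Lemma \ref{ring}, $\pi^{\beta-1}Z\omega\ne0$.\qed

\section{Further remarks}\label{s:rem}

\subsection{The smallest examples}
For $j\ge1$, the inequality $\gamma\ge j$ forces $n\ge6j+1$. The exponent $j$ is attained for that $n$, in signature $(4j+1,2j)$ at level $\{3j\}$. So $M_I$ is always flat for $n\le6$. For $j=1$, Proposition \ref{lower} gives a point of $M_{\{3\}}$ of signature $(5,2)$, with values in $k[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$, which does not lie in $M^\loc_{\{3\}}$.

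\subsection{Application to Shimura varieties}
The invariant $\tau$ is unchanged under smooth surjective morphisms. By the local model diagram \cite{RZ,P}, our upper bounds therefore hold for the moduli spaces of abelian schemes defined by the spin and strengthened spin conditions. In particular, the Pappas--Rapoport moduli problem is flat for every lattice chain of type $I$ when $r-s\le2$.

\subsection{The remaining cases}
If $I$ has more than one element and $\gamma$ is not round, which forces $0<p<\gamma$, we have proved only that $\gamma/2<\tau(M_I)\le\gamma$. We do not know whether the exponent can depend on $p$ in this range. We have not determined $\tau(M_I^\spin)$ for all $0<p\le2\gamma^\spin$, nor when $n$ is even, $s$ is odd and $m\in I$. In the last case $\gamma^\spin\le\gamma+1$, so our bounds differ by at most one whenever $\tau(M_I)=\gamma$.

\end{document}
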